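\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Sequences of iterated function systems]{Self-embeddings of limit sets of sequences of iterated function systems}
\author{Claude}
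\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite word $\WW$ over a finite family of $C^{1+\alpha}$ iterated function systems on an interval determines a Cantor set $C(\WW)$. For two symmetric systems with different limit sets and derivatives in $(0,1/2)$, Broderick showed that $C(\WW)$ is the limit set of one $C^{1+\beta}$ system with disjoint images only if $\WW$ is eventually periodic. Under weaker hypotheses, we reach this conclusion from a single contraction of $C(\WW)$ into itself with a nonzero derivative at its fixed point. We deduce that $\WW$ is eventually periodic if and only if $C(\WW)$ is the attractor of a $C^1$ system, with arbitrary overlaps allowed. The same holds for an open and dense set of finite families, with no symmetry and no extra bound on derivatives. Examples show that it does not hold for all pairs, or for infinite families.
\end{abstract}

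\maketitle

\section{Introduction}

Let $I=[0,1]$ and $0<\alpha\le1$. In this paper an \emph{iterated function system} (IFS) is a finite set $\F$ of at least two $C^{1+\alpha}$ maps $f\colon I\to I$ with $0<|f'|<1$ and pairwise disjoint images.\footnote{The requirement of two maps is not used for the implication (iv)$\Rightarrow$(i) in Theorems \ref{two} and \ref{finite}.} As in \cite{Br}, the matching roman letter denotes the operator $F(K)=\bigcup_{f\in\F}f(K)$. Given a finite family $\FF=\{\F_1,\dots,\F_k\}$ of IFSs, the \emph{limit set} of a word $\WW=(\W_n)\in\FF^\N$ is
\[
C(\WW)=\bigcap_{n\ge1}W_1\circ\dots\circ W_n(I).
\]
We write $C(\F)$ for the limit set of the constant word. A \emph{composition along} $\W_1\cdots\W_n$ is a map $w_1\circ\dots\circ w_n$ with $w_i\in\W_i$, and its image is a \emph{stage-$n$ basic interval}. Every $p\in C(\WW)$ equals $\lim w_1\circ\dots\circ w_n(0)$ for a unique sequence $w_n\in\W_n$, called its \emph{address}.

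The dimension theory of these sets is developed in \cite{RU}. Our subject is whether $C(\WW)$ can be generated by a single system. For sets defined by digit restrictions in a fixed base, and generating systems made of similarities, this is governed by periodicity of the digit sets; see \cite{DHW,PP,K}, and \cite{Mac} for higher dimensions. The nonlinear problem was taken up by Broderick \cite{Br}, in connection with his conjecture that a Sturmian Hamiltonian has a dynamically defined spectrum exactly when its frequency has an eventually periodic continued fraction.

Broderick considers two IFSs with $C(\F)\ne C(\G)$. He assumes either that both are symmetric with all derivatives in $(0,1/2)$ \cite[Theorem 1.2]{Br}, or that $F(I)$ and $G(I)$ both have convex hull $I$ \cite[Theorem 1.3]{Br}. He proves that if $C(\WW)$ is the limit set of a $C^{1+\beta}$ system with disjoint images, then $\WW$ is eventually periodic. He asks whether symmetry is needed, and what happens for finitely or infinitely many systems \cite[Questions 4.1 and 4.2]{Br}. We strengthen both theorems and answer both questions.

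Call a nonempty compact set $K\subset\R$ a \emph{$C^r$ attractor} if $K=\bigcup_i h_i(K)$ for finitely many injective $C^r$ contractions $h_i\colon D\to D$ with nonvanishing derivative, where $D\supset K$ is a finite union of compact intervals. The images of the $h_i$ may overlap in any way. Call $p\in K$ a \emph{scaling point} if there is $\gamma$ with $0<|\gamma|<1$ such that
\begin{equation}\label{scaling}
\dist\big(p+\gamma(x-p),K\big)=o(|x-p|)\qquad\text{as $x\to p$ in $K$.}
\end{equation}
This holds whenever some map of $K$ into itself fixes $p$ and has derivative $\gamma$ at that one point. We compare four statements.
\begin{enumerate}[(i)]
\item $\WW$ is eventually periodic.
\item $C(\WW)$ is a $C^{1+\alpha}$ attractor.
\item $C(\WW)$ is a $C^1$ attractor.
\item $C(\WW)$ has a scaling point.
\end{enumerate}

We say that $\F$ is \emph{symmetric} if $F$ preserves the class of compact sets symmetric about $1/2$. Let $f_L,f_R\in\F$ and $g_L,g_R\in\G$ be the maps with the leftmost and rightmost images.

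\begin{theorem}\label{two}
Let $\F$ and $\G$ be IFSs with $C(\F)\ne C(\G)$. Suppose either that $\conv C(\F)=\conv C(\G)$, or that
\begin{equation}\label{outer}
\|f_L'\|_\infty+\|g_L'\|_\infty<1,\qquad \|f_R'\|_\infty+\|g_R'\|_\infty<1
\end{equation}
and one of the following holds:
\begin{itemize}
\item $\F$ and $\G$ are symmetric;
\item $f_L$ and $g_L$ are increasing and have the same fixed point;
\item each of $\F$ and $\G$ contains two maps whose derivatives have disjoint ranges.
\end{itemize}
Then \textup{(i)--(iv)} are equivalent for every $\WW\in\{\F,\G\}^\N$.
\end{theorem}

Both theorems of \cite{Br} are special cases of the implication (iii)$\Rightarrow$(i). Condition \eqref{outer} involves only the outermost maps, and it is automatic for symmetric affine systems.

Theorem \ref{two} will be derived from a result on any finite number of systems. Call $\FF$ \emph{free} if distinct words in $\FF^\N$ have distinct limit sets. Call a finite word \emph{$M$-balanced} if $M^{-1}\le u'(x)/v'(y)\le M$ for all compositions $u,v$ along it and all $x,y\in I$.

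\begin{theorem}\label{finite}
Let $\FF$ be a finite free family and let $\WW\in\FF^\N$. Assume one of the following.
\begin{enumerate}[\upshape(a)]
\item The intervals $\conv C(\VV)$, $\VV\in\FF^\N$, are totally ordered by inclusion.
\item For each $M$, the $M$-balanced subwords of $\WW$ have bounded length.
\end{enumerate}
Then \textup{(i)--(iv)} are equivalent, and every scaling point of $C(\WW)$ has an eventually periodic address.
\end{theorem}

A typical family needs no hypothesis at all.

\begin{theorem}\label{generic}
Fix integers $k,r\ge2$. The space of $k$-tuples of IFSs of class $C^r$, with prescribed numbers of maps and the $C^r$ topology, has an open and dense subset on which \textup{(i)--(iv)} are equivalent for every word $\WW$.
\end{theorem}

Symmetry can therefore be replaced by a generic condition, although it cannot simply be deleted (Example \ref{ex-sym}). Broderick's theorems extend to finite families once the condition $C(\F)\neq C(\G)$ is replaced by freeness; pairwise distinct limit sets are not enough (Example \ref{ex-three}). They fail for infinite families, even free ones (Example \ref{ex-inf}).

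The proofs use tangent sets, built from Sullivan's limit geometries \cite{Su} in the manner of the scenery process of Bedford and Fisher \cite{BF}. Magnifying a smooth embedding to obtain an affine one is a known device; see \cite{FHR}. The pigeonhole argument in Claim \ref{periodic} and the comparison of gaps in Lemma \ref{pairfree} are adapted from \cite{Br}. The main new steps are an ordering of tangent sets, which handles overlaps, and the analysis of coinciding tangent sets in Lemma \ref{fork}, which replaces symmetry.

\section{Proof of Theorem \ref{finite}}

We attach a closed set $T(\theta)$ to each two-sided address $\theta$. At a scaling point the sets that arise satisfy $\gamma T\subset T$. This forces periodicity unless two addresses with the same past and different futures have the same set, and (a) and (b) each exclude that.

Let $E$ be the disjoint union of the systems in $\FF$, and let $[f]$ be the system to which $f\in E$ belongs. Choose $0<\mu\le\lambda<1$ with $\mu\le|f'|\le\lambda$ for all $f\in E$. Choose $d>0$ so that the images of two maps of the same system are at least $d$ apart. If two words share their first $n$ letters, their limit sets are within Hausdorff distance $\lambda^n$.

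We first recall bounded distortion. The chain rule and a geometric series give a constant $\kappa$ with
\[
\big|\log|u'(x)|-\log|u'(y)|\big|\le\kappa|x-y|^\alpha
\]
for every finite composition $u$. Put $\Phi_u=(u-u(0))/(u(1)-u(0))$. If $v$ is a composition of $m$ maps, then $\Phi_{u\circ v}'(x)/\Phi_v'(x)=u'(v(x))/u'(y)$ for some $y\in v(I)$. The logarithm of this ratio is at most $\kappa\lambda^{\alpha m}$ in absolute value. Hence for $\theta\in E^\Z$ the limit
\[
\Phi_\theta=\lim_{m\to\infty}\Phi_{\theta_{1-m}\circ\dots\circ\theta_0}
\]
exists in $C^1$, uniformly in $\theta$. It satisfies $e^{-\kappa}\le\Phi_\theta'\le e^\kappa$, and
\begin{equation}\label{dist}
|\log\Phi_\theta'-\log\Phi_{\tilde\theta}'|\le2\kappa\lambda^{\alpha m}
\quad\text{if $\theta_n=\tilde\theta_n$ for $-m<n\le0$.}
\end{equation}

Let $\sigma$ be the left shift. For $n\in\Z$ let $X_n=X_n(\theta)$ be the limit set of $[\theta_{n+1}][\theta_{n+2}]\cdots$, and let $p_n\in X_n$ have address $\theta_{n+1}\theta_{n+2}\cdots$. The map $\Phi_\theta\circ\theta_1$ is an affine function of $\Phi_{\sigma\theta}$. So there are unique nonzero numbers $\rho_n=\rho_n(\theta)$, with $\rho_0=1$, such that the maps
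\[
\Psi_n=\rho_n\cdot\big(\Phi_{\sigma^n\theta}-\Phi_{\sigma^n\theta}(p_n)\big)
\]
satisfy $\Psi_n=\Psi_{n-1}\circ\theta_n$ for all $n\in\Z$. We have $\rho_{n+j}(\theta)=\rho_n(\theta)\rho_j(\sigma^n\theta)$ and
\begin{equation}\label{rho}
\rho_n(\theta)=\Phi_\theta(u(1))-\Phi_\theta(u(0)),\qquad u=\theta_1\circ\dots\circ\theta_n,\quad n\ge0.
\end{equation}
Thus $|\rho_n|$ tends to $0$ as $n\to+\infty$ and to $\infty$ as $n\to-\infty$, uniformly in $\theta$. For $n\le0$, the number $\rho_n$ depends only on $(\theta_j)_{j\le0}$. The sets $\Psi_n(X_n)$ contain $0$ and grow as $n$ decreases. Define
\[
T(\theta)=\bigcup_{n\in\Z}\Psi_n(X_n),\qquad\text{so that}\qquad T(\sigma^n\theta)=\rho_n(\theta)^{-1}T(\theta).
\]
Convergence of closed sets will mean pointwise convergence of their distance functions.

\begin{lemma}\label{sep}
Let $c=de^{-\kappa}$. Every point of $T(\theta)\setminus\Psi_n(X_n)$ is at distance at least $c|\rho_n|$ from $\Psi_n(I)$. The set $T(\theta)$ is closed and depends continuously on $\theta$.
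\end{lemma}

\begin{proof}
The intervals $\Psi_n(I)$ are nested and have length $|\rho_n|$. A point as in the statement lies in $\Psi_{m-1}(f(I))$ for some $m\le n$ and some $f\in[\theta_m]$ other than $\theta_m$. Its distance from $\Psi_{m-1}(\theta_m(I))\supset\Psi_n(I)$ is at least $c|\rho_{m-1}|\ge c|\rho_n|$. Consequently, on any bounded interval $T(\theta)$ coincides with $\Psi_n(X_n)$ for some $n$ independent of $\theta$. This compact set is continuous in $\theta$ for the Hausdorff metric.
\end{proof}

A \emph{fork} is a pair $\theta,\tilde\theta\in E^\Z$ such that
\[
\theta_n=\tilde\theta_n\ \text{ for all } n\le0,\qquad\theta_1\ne\tilde\theta_1,\qquad T(\theta)=T(\tilde\theta).
\]
The next lemma holds for every finite family.

\begin{lemma}\label{core}
Let $p$ be a scaling point of $C(\WW)$. Extend its address in any way to $w\in E^\Z$, and let $\Omega$ be the set of limit points of $\sigma^nw$ as $n\to+\infty$. If $\Omega$ contains no fork, then the address of $p$ is eventually periodic.
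\end{lemma}

\begin{proof}
The set $\Omega$ is nonempty and compact, and $\sigma\Omega=\Omega$. Near $0$, the set $T(w)$ is the image of $C(\WW)$ under a $C^1$ diffeomorphism taking $p$ to $0$. So \eqref{scaling} gives $\dist(\gamma y,T(w))=o(|y|)$ as $y\to0$ in $T(w)$.

Let $\theta=\lim\sigma^{n_j}w\in\Omega$. By Lemma \ref{sep}, each $y\in T(\theta)$ is a limit of points $y_j/\rho_{n_j}(w)$ with $y_j\in T(w)$. Then $\dist(\gamma y_j,T(w))=o(|\rho_{n_j}(w)|)$, and so $\gamma y\in T(\theta)$. This proves
\begin{equation}\label{incl}
\gamma T(\theta)\subset T(\theta)\qquad\text{for all }\theta\in\Omega.
\end{equation}
Let $\Omega_0$ be the set of $\theta\in\Omega$ for which equality holds. It is invariant under $\sigma$ and $\sigma^{-1}$. Let $\Gamma$ be the compact group $\R^\times/\gamma^\Z$.

\begin{claim}\label{periodic}
There is $q\ge1$ with $\sigma^q\theta=\theta$ for all $\theta\in\Omega_0$. In particular $\Omega_0$ is finite.
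\end{claim}

\begin{proof}[Proof of Claim \ref{periodic}]
Say that $\theta,\tilde\theta\in\Omega$ are \emph{$(m,\vre)$-matched} if they agree on $(-m,0]$ and $T(\tilde\theta)=sT(\theta)$ for some $s\in[e^{-\vre},e^\vre]$. There are $m$ and $\vre>0$ such that all $(m,2\vre)$-matched pairs have $\theta_1=\tilde\theta_1$, since otherwise compactness and Lemma \ref{sep} would produce a fork in $\Omega$. Increase $m$ so that $2\kappa\lambda^{\alpha m}\le\vre$.

An $(m,\vre)$-matched pair then agrees at every positive index. Indeed, suppose it agrees on $(-m,n]$ for some $n\ge0$. By \eqref{dist} and \eqref{rho}, $\rho_n(\theta)/\rho_n(\tilde\theta)\in[e^{-\vre},e^\vre]$. So $\sigma^n\theta$ and $\sigma^n\tilde\theta$ are $(m,2\vre)$-matched, and $\theta_{n+1}=\tilde\theta_{n+1}$.

Since $E^m$ is finite and $\Gamma$ is compact, there is $N$ with the following property. For every $\theta$ there are $0\le i<j\le N$ such that $\sigma^i\theta$ and $\sigma^j\theta$ agree on $(-m,0]$ and $\rho_i/\rho_j\in\gamma^\Z[e^{-\vre},e^\vre]$. If $\theta\in\Omega_0$, these two shifts are $(m,\vre)$-matched. Hence $\theta_{n+N!}=\theta_n$ for all $n>N$. Applying this to all shifts of $\theta$ proves the claim with $q=N!$.
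\end{proof}

For closed sets $S,S'$ with $\gamma S=S$ and $\gamma S'=S'$, write $S\prec S'$ if $sS\subsetneq S'$ for some $s\ne0$. This relation is transitive. It is also irreflexive. Indeed, $\{s\in\Gamma: sS\subset S\}$ is a closed subsemigroup of a compact group, hence a subgroup, so $sS\subset S$ implies $sS=S$.

For $\theta\in\Omega$ put
\[
T^-(\theta)=\bigcap_{i\ge0}\gamma^iT(\theta),\qquad
T^+(\theta)=\overline{\bigcup_{i\ge0}\gamma^{-i}T(\theta)}.
\]
By \eqref{incl}, $\gamma^{-i}T(\theta)\to T^\pm(\theta)$ as $i\to\pm\infty$, and $\gamma T^\pm(\theta)=T^\pm(\theta)$. Write $\rho_n^{-1}=s_n\gamma^{-i_n}$ with $|\gamma|<|s_n|\le1$, and pass to subsequences along which $s_n$ converges. We find that if $\zeta$ is a limit point of $\sigma^n\theta$ as $n\to\pm\infty$, then $T(\zeta)$ is a nonzero multiple of $T^\pm(\theta)$. In particular $\zeta\in\Omega_0$. Thus $\Omega_0$ is nonempty and finite, and we may choose $\xi\in\Omega_0$ with $T(\xi)$ maximal for $\prec$.

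Suppose the address of $p$ is not eventually periodic. The sequence $w$ contains arbitrarily long blocks of the $q$-periodic sequence $\xi$, arbitrarily far to the right. Extend each block to the right for as long as $w$ continues to follow $\xi$; this must stop. Shift the last index of agreement to $0$ and pass to a subsequence. The limit is a sequence $\theta\in\Omega$ that agrees with a shift of $\xi$ at all $n\le0$, but not at $n=1$.

Since $\theta$ is not $q$-periodic, $\theta\notin\Omega_0$. Hence
\[
T^-(\theta)\subset\gamma T(\theta)\subsetneq T(\theta)\subset T^+(\theta).
\]
Now $\xi$ is a limit point of $\sigma^n\theta$ as $n\to-\infty$. If $\zeta\in\Omega_0$ is a limit point as $n\to+\infty$, it follows that $T(\xi)\prec T(\zeta)$. This contradicts the choice of $\xi$.
\end{proof}

It remains to understand forks. Call $\xi\in E^\Z$ \emph{flat} if, for all $n\in\Z$ and $l\ge1$, the number
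\begin{equation}\label{flat}
(\Phi_{\sigma^n\xi}\circ u)'\big(\min X_{n+l}(\xi)\big)
\end{equation}
is the same for all compositions $u$ along $[\xi_{n+1}]\cdots[\xi_{n+l}]$. By bounded distortion, all these words are then $e^{4\kappa}$-balanced.

\begin{lemma}\label{fork}
Suppose $\FF$ is free and $\theta,\tilde\theta$ is a fork. Then condition \textup{(a)} of Theorem \ref{finite} fails, and every limit point of $\sigma^n\theta$ as $n\to-\infty$ is flat.
\end{lemma}

\begin{proof}
Mark the objects belonging to $\tilde\theta$ with a tilde. For $n\le0$ the two sequences have the same $\rho_n$ and the same $\Phi_{\sigma^n\theta}$, so $\Psi_n-\tilde\Psi_n$ is constant. Composing with $\theta_{n+1}\circ\dots\circ\theta_0$ shows that this constant is always
\[
t=\Phi_\theta(\tilde p_0)-\Phi_\theta(p_0).
\]
The set $\tilde\Psi_n(\tilde X_n)\subset T(\theta)$ lies within $|t|$ of $\Psi_n(I)$. Applying Lemma \ref{sep}, and then exchanging the roles of $\theta$ and $\tilde\theta$, we get
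\begin{equation}\label{slide}
\Psi_n(\tilde X_n)=\Psi_n(X_n)+t\qquad\text{whenever $n\le0$ and $|t|<c|\rho_n|$.}
\end{equation}
If $t=0$, then $\tilde X_0=X_0$ and $\tilde p_0=p_0$. Freeness gives $[\tilde\theta_n]=[\theta_n]$ for all $n\ge1$, and uniqueness of addresses gives $\tilde\theta_1=\theta_1$, which is false. So $t\ne0$. Now \eqref{slide} holds for all sufficiently negative $n$. As $\Psi_n$ is monotone, neither of $\conv X_n$ and $\conv\tilde X_n$ then contains the other. Thus (a) fails.

Fix $l\ge1$, let $n\le-l$, and let $u$ range over the compositions along $[\theta_{n+1}]\cdots[\theta_{n+l}]$. The intervals $\Psi_n(u(I))$ are at least $c\mu^{l-1}|\rho_n|$ apart, which exceeds $|t|$ when $n$ is sufficiently negative. Then \eqref{slide} holds piece by piece:
\[
\Psi_n(u(\tilde X_{n+l}))=\Psi_n(u(X_{n+l}))+t\qquad\text{for each }u.
\]
Put $x=\min X_{n+l}$ and $\tilde x=\min\tilde X_{n+l}$. By monotonicity, $\Psi_n(u(\tilde x))-\Psi_n(u(x))=t$ for each $u$. Hence $x\ne\tilde x$, and the difference quotient of $\Phi_{\sigma^n\theta}\circ u$ between $x$ and $\tilde x$ does not depend on $u$. Also $|x-\tilde x|\le\lambda^{|n+l|}$.

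Let $n\to-\infty$ along a sequence with $\sigma^n\theta\to\xi$. Then $x,\tilde x\to\min X_l(\xi)$, and $\Phi_{\sigma^n\theta}\to\Phi_\xi$ in $C^1$. So $(\Phi_\xi\circ u)'(\min X_l(\xi))$ does not depend on $u$. Every shift of $\xi$ is a limit point of the same kind, so $\xi$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We first prove (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) for an arbitrary finite family.

Let $\WW=UVVV\cdots$ for finite words $U,V$, and put $Y=C(VV\cdots)$. Let $u_1,\dots,u_m$ and $v_1,\dots,v_N$ be the compositions along $U$ and $V$. Replacing $V$ by a power, we may assume $N\ge m$. On $D=\bigcup_iu_i(I)$ define $\phi_1,\dots,\phi_N$ by
\[
\phi_j=v_{i+j}\circ u_i^{-1}\quad\text{on }u_i(I),
\]
with $i+j$ taken modulo $N$. These maps are injective, Lipschitz and $C^{1+\alpha}$, with nonvanishing derivative, and $\bigcup_j\phi_j(C(\WW))=Y$. For large $n$, the maps $u_i\circ v\circ\phi_j$ with $v$ a composition along $V^n$ are contractions of $D$. The union of their images of $C(\WW)$ is $\bigcup_iu_i(Y)=C(\WW)$. So (i) implies (ii).

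Clearly (ii) implies (iii). If (iii) holds, the fixed point of any one of the generating maps lies in $C(\WW)$ and is a scaling point.

Finally let $p$ be a scaling point, and let $\Omega$ be as in Lemma \ref{core}. If $\Omega$ contained a fork, then by Lemma \ref{fork} condition (a) would fail and $\Omega$ would contain a flat sequence $\xi$. The words $[\xi_1]\cdots[\xi_l]$ would be arbitrarily long $e^{4\kappa}$-balanced subwords of $\WW$, so (b) would fail too. Hence $\Omega$ contains no fork. By Lemma \ref{core} the address of $p$ is eventually periodic, and therefore so is $\WW$.
\end{proof}

\section{Proof of Theorem \ref{two}}

The main task is to verify freeness. When the convex hulls agree, this is \cite[Lemma 2.1]{Br}, and the last paragraph of the proof below is a short form of that argument. A \emph{gap} of a compact set is a bounded component of its complement.

\begin{lemma}\label{pairfree}
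Suppose $C(\F)\ne C(\G)$. If \eqref{outer} holds or $\conv C(\F)=\conv C(\G)$, then $\{\F,\G\}$ is free. In the second case all limit sets have the same convex hull.
\end{lemma}

\begin{proof}
Let $\CC$ be the collection of all limit sets, so that $\CC=F\CC\cup G\CC$. The hull of $F(X)$ depends only on the hull of $X$, and likewise for $G$. So if $C(\F)$ and $C(\G)$ have the same hull $J$, then every $W_1\circ\dots\circ W_n(J)$ has hull $J$. Letting $n\to\infty$ proves the last assertion.

Suppose the pair is not free. The operators $F$ and $G$ are injective, so after cancelling a common prefix we find that $F\CC\cap G\CC\ne\varnothing$.

Assume \eqref{outer}. Let $\delta$ be the larger of the diameters of $\{\min X:X\in\CC\}$ and $\{\max X:X\in\CC\}$. According to the orientation of $f_L$, the minimum of $F(X)$ is $f_L(\min X)$ or $f_L(\max X)$. So the minima of the members of $F\CC$ form a set of diameter at most $\|f_L'\|_\infty\delta$, and similarly for $G\CC$. These two sets intersect. The same reasoning applies to maxima, giving
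\[
\delta\le\max\big(\|f_L'\|_\infty+\|g_L'\|_\infty,\ \|f_R'\|_\infty+\|g_R'\|_\infty\big)\,\delta.
\]
Hence $\delta=0$. In both cases of the lemma, then, all members of $\CC$ have the same hull $J$.

Let $\Delta(X,Y)$ be the greatest length of an interval that is a gap of exactly one of $X$ and $Y$, or $0$ if there is none. This is a bounded ultrametric on $\CC$. The gaps of $F(X)$ are the gaps of $F(J)$ together with the images of the gaps of $X$, and likewise for $G$. So $F$ and $G$ contract $\Delta$ by the factor $\lambda$. Since $F\CC$ and $G\CC$ intersect,
\[
\diam\CC\le\max(\diam F\CC,\diam G\CC)\le\lambda\diam\CC.
\]
Thus $\CC$ has a single member, contradicting $C(\F)\ne C(\G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Lemma \ref{pairfree} and Theorem \ref{finite}, it is enough to check (a) or (b). If $\conv C(\F)=\conv C(\G)$, all hulls coincide. If the systems are symmetric, all hulls have center $1/2$. If $f_L$ and $g_L$ are increasing with a common fixed point, all hulls have that point as their left endpoint. In these cases (a) holds.

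In the remaining case there is $b>1$ such that every word of length $n$ has either two compositions of opposite orientation, or two compositions $u,v$ with $|u'|\ge b^n|v'|$. So (b) holds.
\end{proof}

The following examples mark the limits of these theorems. In each, a word that is not eventually periodic has the same limit set as a single $C^\infty$ system with disjoint images.

\begin{exa}\label{ex-sym}
Let $f_1(x)=x/5$ and $f_2(x)=(x+3)/5$, and put $\F=\{f_1,f_2\}$ and $\G=\{f_1+\frac15,f_2+\frac15\}$. For every $\WW$,
\[
C(\WW)=C(\F)+s,\qquad s=\sum_{n:\,\W_n=\G}5^{-n}.
\]
This is the limit set of the IFS $\{f_1+\frac45s,f_2+\frac45s\}$. The pair satisfies all hypotheses of \cite[Theorem 1.2]{Br} except symmetry, so \cite[Question 4.1]{Br} has a negative answer.

Even one system with equal slopes can cause failure. Let
\[
\G^*=\{f_1+\tfrac15,\ f_2\circ f_1+\tfrac15,\ f_2\circ f_2+\tfrac15\},\qquad
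\WW=\F^{n_1}\G^*\F^{n_2}\G^*\cdots.
\]
The compositions along $\F^{n_j}\G^*$ are the maps $b+5^{-n_j-1}$, where $b$ runs over an affine IFS $\mathcal B_j$ with limit set $C(\F)$. Each $x\in C(\F)$ has an address $b_1b_2\cdots$ with $b_j\in\mathcal B_j$. Let $\varphi_j(x)$ be the slope of $b_1\circ\dots\circ b_{j-1}$. Then $C(\WW)$ is the image of $C(\F)$ under
\[
\psi(x)=x+\sum_{j\ge1}5^{-n_j-1}\varphi_j(x).
\]
The function $\varphi_j$ depends only on $n_1,\dots,n_{j-1}$. It is locally constant on $C(\F)$, so it has a compactly supported $C^\infty$ extension. If the $n_j$ increase fast enough, $\psi$ is $C^\infty$ with $|\psi'-1|<1/4$. Then $C(\WW)$ is the limit set of the system $\{\psi\circ f_i\circ\psi^{-1}\}$ on $\psi(I)$.
\end{exa}

\begin{exa}\label{ex-three}
For $0<\tau<1/2$ let $\mathcal M_\tau=\{\tau x,\ \tau x+1-\tau\}$. Take $\F_1=\mathcal M_{1/3}$ and $\F_2=\mathcal M_{1/4}$, and let $\F_3$ consist of the compositions along $\F_1\F_2$. The three systems are symmetric with slopes in $(0,1/2)$. Their limit sets have hull $I$, and are distinct by Lemma \ref{pairfree}. Yet every concatenation of the blocks $\F_3$ and $\F_1\F_2$ has limit set $C(\F_3)$.
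\end{exa}

\begin{exa}\label{ex-inf}
The family of all $\mathcal M_\tau$ is free, because the central gap of a limit set identifies the first letter. Let $\ell_0=1$, $\ell_n=3^{-n}+\delta_n$ and $\tau_n=\ell_n/\ell_{n-1}$, with $\delta_n>0$ small. Write points of the ternary Cantor set as $x=\sum2e_n(x)3^{-n}$ with $e_n(x)\in\{0,1\}$. The limit set of $\mathcal M_{\tau_1}\mathcal M_{\tau_2}\cdots$ consists of the points
\[
\sum_{n\ge1}e_n(x)(\ell_{n-1}-\ell_n)=x+\sum_{n\ge1}\delta_n\big(e_{n+1}(x)-e_n(x)\big).
\]
If $\delta_n\to0$ fast enough, the $\tau_n$ are pairwise distinct. As in Example \ref{ex-sym}, the set is then the limit set of a $C^\infty$ conjugate of $\mathcal M_{1/3}$. This phenomenon is known from the study of central Cantor sets in \cite{BMPV}.
\end{exa}

\section{Proof of Theorem \ref{generic}}

By Lemma \ref{fork}, a free family without flat sequences has no forks. For such a family (iv) implies (i) by Lemma \ref{core}, and the other implications always hold. So it suffices to show that freeness and the absence of flat sequences are both open and dense conditions.

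We treat $E$ as a fixed set of labels. The constants $\lambda,\mu,d,\kappa$ can be chosen uniformly near a given family. Hence $X_n(\theta)$ and $\Phi_\theta\in C^1(I)$, being uniform limits, are jointly continuous in $\theta$ and the family. For density we may start from a family of $C^\infty$ maps with images in the interior of $I$, since such families are dense. All sufficiently small perturbations of it are again families of IFSs.

\begin{lemma}
The families without flat sequences form an open and dense set.
\end{lemma}

\begin{proof}
By \eqref{flat}, the pairs $(\FF,\xi)$ with $\xi$ flat for $\FF$ form a closed set. Since $E^\Z$ is compact, openness follows.

For density, select two maps $f$ and $g$ in each system, and replace $f$ by
\[
f_\nu(x)=f(x)+\nu^{-r-1}\sin\nu x.
\]
The new family tends to the old one in $C^r$ as $\nu\to\infty$. Suppose it has a flat sequence $\xi$. Let $\theta_n$ be the selected unperturbed map of $[\xi_n]$, and put $u_m=\theta_{1-m}\circ\dots\circ\theta_0$, with $u_0$ the identity. From now on $f_\nu$ and $g$ are the selected maps of $[\xi_1]$.

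Apply flatness to $u_m\circ f_\nu\circ v$ and $u_m\circ g\circ v$, where $v$ is a composition along $[\xi_2]\cdots[\xi_l]$, and cancel $v'$. As $l$ and $v$ vary, the points $v(\min X_l(\xi))$ are dense in $X_1(\xi)$. Hence $\Phi_{\sigma^{-m}\xi}\circ u_m\circ f_\nu$ and $\Phi_{\sigma^{-m}\xi}\circ u_m\circ g$ have equal derivatives on $X_1(\xi)$. By \eqref{dist}, the map $\Phi_{\sigma^{-m}\xi}\circ u_m$, normalized affinely to fix $0$ and $1$, converges in $C^1$ to $\Phi_\theta$. Therefore
\begin{equation}\label{ode}
f_\nu'(x)=\frac{(\Phi_\theta\circ g)'(x)}{\Phi_\theta'(f_\nu(x))}\qquad\text{for }x\in X_1(\xi).
\end{equation}

The map $\Phi_\theta$ is $C^\infty$, and each of its derivatives is bounded independently of $\nu$ and $\xi$. To see this, use $\log|u_m'|=\sum_{i=0}^{m-1}\log|\theta_{-i}'|\circ u_i$. Suppose the derivatives of $u_m$ of orders $1,\dots,j$ are $O(\lambda^m)$, as is true for $j=1$. Then those of $\log|u_m'|$ of orders $1,\dots,j$ are bounded, and so $u_m^{(j+1)}=O(\lambda^m)$. By induction, each derivative of $\log\Phi_{u_m}'$ is bounded uniformly in $m$, and the Arzel\`a--Ascoli theorem gives the assertion.

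The set $X_1(\xi)$ is perfect, so \eqref{ode} may be differentiated on it any number of times. By induction, each derivative of $f_\nu$ is bounded on $X_1(\xi)$ by a constant independent of $\nu$ and $\xi$. But $|f_\nu^{(r+2)}|+|f_\nu^{(r+3)}|\ge\nu-O(1)$ everywhere on $I$. So there is no flat sequence when $\nu$ is large.
\end{proof}

\begin{lemma}
The free families form an open and dense set.
\end{lemma}

\begin{proof}
Let $Z$ be the compact space of pairs of words with different first letters. A family is free exactly when the two limit sets differ for every pair in $Z$. This is an open condition.

For density we use a covering argument of the kind found in \cite{SYC}. Choose $N$ with $k^2\lambda^N<1$. For small $v=(v_f)\in C^r(I)^E$, replace each $f$ by $f+v_f$. Write $C_v$ for the resulting limit sets, and $\pi_v(w)$ for the point with address $w\in E^\N$. Differentiating finite compositions and passing to the uniform limit shows that the derivative of $\pi_v(w)$ in a direction $\dot v$ is
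\begin{equation}\label{var}
\sum_{n\ge1}(w_1\circ\dots\circ w_{n-1})'(x_{n-1})\,\dot v_{w_n}(x_n),\qquad x_n=\pi_v(\sigma^nw),
\end{equation}
where the maps are the perturbed ones. This is jointly continuous in $v$ and $w$.

Let $Z_0\subset Z$ be the compact set of pairs whose unperturbed limit sets coincide. We may assume it is nonempty. Fix $z_0\in Z_0$, with common limit set $X$. Each $x\in X$ has two addresses $w$ and $\tilde w$, both continuous in $x$. Let $\ell_x$ be the difference of the corresponding functionals \eqref{var} at $v=0$. It is integration against a finite signed measure on $E\times I$.

This measure has mass $1$ at $(w_1,x_1)$ unless another term of one of the two series is located there. The first term for $\tilde w$ is not, because $[\tilde w_1]\ne[w_1]$. If a later term is, then $x$ is fixed by a nonempty finite composition, which happens for only countably many $x$. So the measures $\ell_x$ have uncountably many atoms in total, and they span an infinite-dimensional space. Left endpoints of gaps are dense in $X$, and $\ell_x(\dot v)$ is continuous in $x$. We can therefore choose left endpoints $a_1,\dots,a_N$ of gaps, and an $N$-dimensional space $V\subset C^r(I)^E$, such that $(\ell_{a_1},\dots,\ell_{a_N})\colon V\to\R^N$ is an isomorphism.

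Pick $y_i$ in the gap with left endpoint $a_i$. For $z=(\VV,\tilde\VV)$ near $z_0$ and $v$ small, define $\Lambda_z(v)\in\R^N$ by
\[
\Lambda_z(v)_i=\max\big(C_v(\VV)\cap[0,y_i]\big)-\max\big(C_v(\tilde\VV)\cap[0,y_i]\big).
\]
It vanishes when $C_v(\VV)=C_v(\tilde\VV)$. For some $m$, no stage-$m$ basic interval of either word of $z_0$ contains any $y_i$, and this persists for nearby $z$ and small $v$. Each maximum above is found by taking the last stage-$m$ interval to the left of $y_i$, and then always the rightmost subinterval. Its address is thus independent of $v$, and for $n\ge m$ the first $n$ symbols of that address depend only on the first $n$ letters of $z$. By the continuity of \eqref{var}, there are a neighborhood of $z_0$ and $b>0$ such that
\begin{equation}\label{trans}
\|\Lambda_z(v)-\Lambda_z(\tilde v)\|_\infty\ge b\|v-\tilde v\|
\end{equation}
for all $z$ in the neighborhood and all small $v,\tilde v$ with $v-\tilde v\in V$.

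Cover $Z_0$ by finitely many such neighborhoods, and let $B$ be a small ball about $0$ in the sum of the corresponding spaces $V$. By compactness, if $v\in B$ gives a family that is not free, then $\Lambda_z(v)=0$ for some $z$ in one of the neighborhoods. For large $n$, divide each neighborhood into at most $k^{2n}$ classes according to the first $n$ letters of the two words, and choose a representative of each class. Every such $v$ satisfies $\|\Lambda_z(v)\|_\infty\le2\lambda^n$ for some representative $z$. By \eqref{trans} and Fubini's theorem, each of these inequalities defines a subset of $B$ of Lebesgue measure $O(\lambda^{nN})$. Since $(k^2\lambda^N)^n\to0$, almost every $v\in B$ gives a free family.
\end{proof}

This completes the proof of Theorem \ref{generic}.

\section{Further Questions}

Condition \eqref{outer} entered only through Lemma \ref{pairfree}.

\begin{question}
Are (i)--(iv) equivalent for every pair of symmetric IFSs with $C(\F)\ne C(\G)$?
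\end{question}

We required very little regularity of the self-embedding, but the construction of $T(\theta)$ relies on bounded distortion for the systems themselves.

\begin{question}
Does (iii) still imply (i) in Theorem \ref{two} when $\F$ and $\G$ are only $C^1$?
\end{question}

Finally, our results do not settle the spectral conjecture of \cite{Br}. They suggest a stronger form of it.

\begin{question}
If the spectrum of a Sturmian Hamiltonian with bounded partial quotients has a scaling point, must the partial quotients be eventually periodic?
\end{question}

\begin{thebibliography}{99}

\bibitem{BMPV} R.\ Bam\'on, C.\ G.\ Moreira, S.\ Plaza, and J.\ Vera, \textsl{Differentiable structures of central Cantor sets}, Ergodic Theory Dynam.\ Systems {\bf 17} (1997), 1027--1042.

\bibitem{BF} T.\ Bedford and A.\ M.\ Fisher, \textsl{Ratio geometry, rigidity and the scenery process for hyperbolic Cantor sets}, Ergodic Theory Dynam.\ Systems {\bf 17} (1997), 531--564.

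\bibitem{Br} R.\ Broderick, \textsl{Attractors of sequences of iterated function systems}, {\tt arXiv:1611.01196}.

\bibitem{DHW} G.-T.\ Deng, X.-G.\ He, and Z.-X.\ Wen, \textsl{Self-similar structure on intersections of triadic Cantor sets}, J.\ Math.\ Anal.\ Appl.\ {\bf 337} (2008), 617--631.

\bibitem{FHR} D.-J.\ Feng, W.\ Huang, and H.\ Rao, \textsl{Affine embeddings and intersections of Cantor sets}, {\tt arXiv:1406.5318}.

\bibitem{K} D.\ Kong, \textsl{On the self similarity of generalized Cantor sets}, {\tt arXiv:1207.3652}.

\bibitem{Mac} N.\ MacVicar, \textsl{On the intersections of homogeneous self-similar sets with their translates in $\R^n$ and a formulation of multiplicative invariance in $\Z^n$}, Ph.D.\ thesis, Queen's University, 2025, {\tt arXiv:2604.19986}.

\bibitem{PP} S.\ Pedersen and J.\ D.\ Phillips, \textsl{On intersections of Cantor sets: self-similarity}, {\tt arXiv:1205.2737}.

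\bibitem{RU} L.\ Rempe-Gillen and M.\ Urba\'nski, \textsl{Non-autonomous conformal iterated function systems and Moran-set constructions}, {\tt arXiv:1210.7469}.

\bibitem{SYC} T.\ Sauer, J.\ A.\ Yorke, and M.\ Casdagli, \textsl{Embedology}, J.\ Statist.\ Phys.\ {\bf 65} (1991), 579--616.

\bibitem{Su} D.\ Sullivan, \textsl{Differentiable structures on fractal-like sets, determined by intrinsic scaling functions on dual Cantor sets}, Proc.\ Sympos.\ Pure Math.\ {\bf 48}, Amer.\ Math.\ Soc., 1988, 15--23.

\end{thebibliography}

\end{document}
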